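\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathtools,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\ics}{i^{\rm cs}}
\newcommand{\irs}{i^{\rm RS}}
\newcommand{\iden}{i^{\rm den}}
\DeclareMathOperator{\Div}{div}

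\begin{document}
\title{A Short Proof of the Replica Formula\\ in Random Linear Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a signal with i.i.d.\ sections that is observed through a Gaussian matrix and additive Gaussian noise. Barbier, Macris, Dia and Krzakala proved that the mutual information of this model converges to the minimum of the replica symmetric potential, provided the prior is scalar and discrete and the potential has at most three stationary points. We give a short and self-contained proof that needs none of these restrictions.

The upper bound follows from the maximal entropy property of the Gaussian law. For the lower bound we replace the Shannon entropy of the observations by a R\'enyi entropy of order slightly larger than one. All the fluctuations that have to be controlled then appear as non-negative terms in one second derivative, and integrating this derivative bounds them together. The proof uses no concentration of the free energy, no adaptive interpolation path, no state evolution and no spatial coupling.
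\end{abstract}

\section{Introduction}

Compressed sensing, code division multiple access (CDMA) and sparse superposition codes share a common model, in which an unknown vector is multiplied by a random matrix and then corrupted by noise. The mutual information (MI) between the vector and the measurements determines how well the vector can be recovered and where the phase transitions of the problem lie. A single-letter formula for its large system limit was found with the non-rigorous replica method, by Tanaka~\cite{tanaka} for binary signals and by Guo and Verd\'u~\cite{guoverdu} for general ones. The validity of this replica symmetric (RS) formula is the main theorem of Barbier, Macris, Dia and Krzakala~\cite[Theorem~3.2]{bmdk}. The purpose of this paper is to give a simpler proof of it.

Several rigorous approaches are known. Korada and Macris~\cite{korada} obtained the upper bound for binary signals by an interpolation of Guerra--Toninelli type. In~\cite{bmdk} this bound is extended to discrete priors. The converse is then deduced from the state evolution of approximate message-passing, threshold saturation for a spatially coupled model, and the invariance of the MI under coupling. Independently, Reeves and Pfister~\cite{rp} proved the formula under a single-crossing condition, by following the MI and the minimum mean-square error (MMSE) as measurements are added.

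The simplest earlier proof that we know is the adaptive interpolation of Barbier and Macris~\cite{adaptive}, in the form developed in~\cite{glm,beyond}. It needs no condition on the shape of the potential, and it has four parts. First, the free energy is shown to concentrate with respect to the noise, the matrix and the signal. Second, the overlap is shown to concentrate on average over a vanishing perturbation. Third, this is inserted into the derivative of the MI along an interpolation. Finally, the interpolation path is chosen by solving a differential equation, whose dependence on the perturbation must be controlled. For the spiked Wigner model there is also a short proof by El~Alaoui and Krzakala~\cite{ek}, which again relies on concentration of measure.

We avoid these steps by not working with the logarithm of the partition function. By Jensen's inequality, the MI is bounded below in terms of a moment of the partition function of small order $\theta>0$. Taking this moment reweights the data but leaves the posterior distribution unchanged. Its second derivative in the signal-to-noise ratio (snr) of a Gaussian side channel contains the thermal fluctuations, as in the Shannon case. It also contains the fluctuations of the posterior variance from one realization of the data to another. These are invisible in the Shannon case, and they are the reason why earlier proofs need the free energy to concentrate. We integrate the second derivative over the snr with a weight dictated by the RS potential. The resulting estimate allows us to remove the measurements one by one. The limit $\theta\to0$ is taken last, in a model with a single section.

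Some ingredients are borrowed. Exchanging measurements for a Gaussian side channel is the basis of~\cite{korada,bmdk,adaptive}. Treating one measurement at a time, and showing that it is almost Gaussian given the others, is the strategy of~\cite{rp}. The two-replica computation in Lemma~\ref{lem:one} is the classical one for random projections~\cite{df,reevesclt}. Comparing the MI with a smooth test function at an extremal point, where one also gains a bound on the second derivative, comes from the Hamilton--Jacobi approach of Mourrat~\cite{mourrat,dm}. Proposition~\ref{prop:main} can be read as an integrated form of that device. Real moments of the partition function are at the origin of the replica method, and Talagrand~\cite{talagrand} studied them rigorously for the Sherrington--Kirkpatrick model. Derivatives of R\'enyi quantities in Gaussian noise, of the kind found in Lemma~\ref{lem:der}, are studied in~\cite{wyg,mdc}. What we believe to be new is the use of such a second derivative in place of the concentration arguments.

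Apart from textbook facts, the only result that we quote is the I-MMSE relation~\eqref{eq:immse}. The results of~\cite{bmdk} on the MMSE, on message-passing and on coupled systems are not treated here.

\section{Setting}

\subsection{Gaussian random linear estimation}

We keep the notation of~\cite{bmdk}. The signal $\bS=(\bS_l)_{l=1}^L\in\RR^N$, with $N=LB$, consists of $L$ independent sections with common law $P_0$ on $\RR^B$. We assume that $v\defeq\EE\|\bS_1\|^2$ is finite. One observes an $M\times N$ matrix $\bPhi$ with i.i.d.\ $\mathcal N(0,1/L)$ entries, together with
\begin{equation}\label{eq:model}
\bY=\bPhi\bS+\sqrt\Delta\,\bZ,\qquad \bZ\sim\mathcal N(0,\mathbf I_M),
\end{equation}
where $\bS$, $\bPhi$ and $\bZ$ are independent. The noise variance $\Delta>0$, the rate $\alpha=M/N$, the section size $B$ and the prior stay fixed as $L\to\infty$. The MI per section, in nats, is
\[
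\ics\defeq\frac1L\,I(\bS;\bY|\bPhi).
\]

We use the I-MMSE relation~\cite{gsv} in the following form. If $\bX$ is a square integrable random vector and $\widetilde\bZ$ is a standard Gaussian vector independent of the pair $(\bX,\cD)$, then for $\lambda>0$
\begin{equation}\label{eq:immse}
\frac{d}{d\lambda}I(\bX;\sqrt\lambda\,\bX+\widetilde\bZ\,|\,\cD)
=\frac12\,\EE\big\|\bX-\EE[\bX\,|\,\sqrt\lambda\,\bX+\widetilde\bZ,\cD]\big\|^2 .
\end{equation}

\subsection{Replica symmetric formula}

Let $\iden(r)\defeq I(\bS_1;\sqrt r\,\bS_1+\widetilde\bZ_1)$, with $\widetilde\bZ_1\sim\mathcal N(0,\mathbf I_B)$, be the MI of the denoising problem for one section. The RS potential is
\begin{equation}\label{eq:potential}
\irs(E;\Delta)\defeq\iden\Big(\frac{\alpha B}{\Delta+E}\Big)+\psi(E;\Delta),\qquad
\psi(E;\Delta)\defeq\frac{\alpha B}{2}\Big(\ln\Big(1+\frac E\Delta\Big)-\frac{E}{\Delta+E}\Big).
\end{equation}
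This expression makes sense for all $E>-\Delta$. By~\eqref{eq:immse}, its derivative in $E$ is $\alpha B(E-\mathrm{mmse})/(2(\Delta+E)^2)$, where $\mathrm{mmse}\in[0,v]$ is the MMSE of the denoising problem at snr $\alpha B/(\Delta+E)$. Hence
\begin{equation}\label{eq:range}
i^*(\Delta)\defeq\min_{E\in[0,v]}\irs(E;\Delta)=\min_{E>-\Delta}\irs(E;\Delta).
\end{equation}

\section{Main Results}

The upper bound holds at every finite size. Put $\kappa_M\defeq\frac12\ln(M!\,e^M/M^M)$. Stirling's inequalities give $0\le\kappa_M\le\frac12+\frac14\ln M$.

\begin{theorem}[Upper bound]\label{th:upper}
For any $B$, $L$ and $\Delta>0$, and any prior with finite second moment,
\[
\ics\le\min_{E\in[0,v]}\irs(E;\Delta)+\frac{\kappa_M}{L}.
\]
\end{theorem}

\begin{theorem}[RS formula]\label{th:main}
For any $B$ and $\Delta>0$, and any prior with bounded support,
\[
\lim_{L\to\infty}\ics=\min_{E\in[0,v]}\irs(E;\Delta).
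\]
\end{theorem}

\begin{remark}[Scope]
Theorem~3.2 of~\cite{bmdk} is the special case in which $B=1$, the prior has finite support and $\irs$ has at most three stationary points. Boundedness is not essential either: a short truncation argument, given in the appendix, extends Theorem~\ref{th:main} to every prior with finite second moment.
\end{remark}

\section{Strategy of proof}\label{sec:strategy}

In this section we derive Theorem~\ref{th:main} from Theorem~\ref{th:upper} and two lemmas. These three statements are proved, independently of one another, in Sections~\ref{sec:upper}--\ref{sec:one}.

\subsection{Trading measurements for a side channel}\label{sec:trade}

Let $\bX\defeq\bS/\sqrt{L\Delta}$, with law $P$. Let $\bG_1,\dots,\bG_M$ be the rows of $\sqrt L\,\bPhi$, which are standard Gaussian vectors. We divide~\eqref{eq:model} by $\sqrt\Delta$, keep only the first $m$ measurements and add a side channel of snr $\lambda\ge0$:
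\begin{equation}\label{eq:interp}
Y_\mu=\bG_\mu\cdot\bX+Z_\mu\quad(1\le\mu\le m),\qquad
\widetilde\bY=\sqrt\lambda\,\bX+\widetilde\bZ .
\end{equation}
Here $\widetilde\bZ\sim\mathcal N(0,\mathbf I_N)$ is independent of everything else. The \emph{data} are $\cD\defeq((\bG_\mu,Y_\mu)_{\mu\le m},\widetilde\bY)$, and we set $I_m(\lambda)\defeq I(\bX;\cD)$. Thus
\[
I_M(0)=L\,\ics,\qquad I_0(\lambda)=L\,\iden\big(\lambda/(L\Delta)\big).
\]

When $k$ measurements have been removed, we add to the MI the penalty
\[
\chi_k(\lambda)\defeq\tfrac12\big(\lambda-k\ln\lambda+\ln k!\big),\qquad\lambda>0 .
\]
For $k\ge1$ it satisfies
\begin{equation}\label{eq:chi}
\chi_k'(\lambda)=\frac12\Big(1-\frac k\lambda\Big),\qquad
\chi_k(\lambda)-\chi_{k-1}(\lambda)=\frac12\ln\frac k\lambda .
\end{equation}
The substitution $\lambda=M\Delta/(\Delta+E)$ gives $\lambda/(L\Delta)=\alpha B/(\Delta+E)$ and $\chi_M(\lambda)=L\,\psi(E;\Delta)+\kappa_M$. So, by~\eqref{eq:range},
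\begin{equation}\label{eq:end}
\min_{\lambda>0}\big\{I_0(\lambda)+\chi_M(\lambda)\big\}=L\,i^*(\Delta)+\kappa_M .
\end{equation}

\begin{remark}[Interpretation of the penalty]
At a minimum of $I_{M-k}+\chi_k$, the first identity in~\eqref{eq:chi} forces $k/\lambda=1+\mathrm{mmse}$, where $\mathrm{mmse}$ now refers to $\bX$. The second identity then says that restoring one measurement lowers the penalty by $\frac12\ln(1+\mathrm{mmse})$. This is the information that the measurement would carry if it were Gaussian given the data, and it can never carry more. The upper bound is just this observation. For the lower bound we must show that almost nothing is lost.
\end{remark}

\subsection{A fractional moment of the partition function}

In the rest of this section the prior is bounded, so that $\|\bX\|^2\le\rho$ for a constant $\rho$ independent of $L$. The partition function of model~\eqref{eq:interp} is
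\[
\cZ\defeq\int P(d\bx)\exp\Big(-\frac12\sum_{\mu=1}^m(y_\mu-\bG_\mu\cdot\bx)^2-\frac12\|\widetilde\by-\sqrt\lambda\,\bx\|^2\Big).
\]
Given the rows, the observations have density $(2\pi)^{-(m+N)/2}\cZ$. Consequently
\begin{equation}\label{eq:free}
I_m(\lambda)=-\EE[\ln\cZ]-\frac{m+N}{2}.
\end{equation}
Fix $\theta\in(0,1]$, write $n\defeq1+\theta$, and define
\begin{equation}\label{eq:A}
A_m(\lambda)\defeq n^{\frac{m+N}2}\,\EE[\cZ^\theta]
=\Big(\frac n{2\pi}\Big)^{\frac{m+N}2}\,\EE_{\bG}\!\int\cZ^n\,d\by\,d\widetilde\by,
\qquad J_m(\lambda)\defeq-\frac1\theta\ln A_m(\lambda).
\end{equation}
Up to an additive constant, $J_m$ is a conditional R\'enyi entropy of order $n$ of the observations. Jensen's inequality $\ln\EE[\cZ^\theta]\ge\theta\,\EE[\ln\cZ]$ and the bound $\ln n\ge\theta-\theta^2/2$ give
\begin{equation}\label{eq:jensen}
I_m(\lambda)\ge J_m(\lambda)-\frac{\theta(m+N)}4 .
\end{equation}

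For a function $F$ of the data, let $\EE_{m,\lambda}[F]\defeq\EE[\cZ^\theta F]/\EE[\cZ^\theta]$. Brackets $\langle-\rangle$ denote the average over independent samples $\bx,\bx'$ from the ordinary posterior law of $\bX$ given $\cD$. With $\bu\defeq\bx-\langle\bx\rangle$ and $\bu'\defeq\bx'-\langle\bx\rangle$, set
\begin{equation}\label{eq:VW}
V\defeq\langle\|\bu\|^2\rangle,\qquad
Q\defeq\langle\|\bu\|^4\rangle-V^2,\qquad
R\defeq\langle(\bu\cdot\bu')^2\rangle,\qquad
W\defeq\frac{Q+2R/\theta}{n}.
\end{equation}
These are bounded non-negative functions of the data. The posterior variance $V$ is at most $\rho$, and $W$ measures the thermal fluctuations. The next two lemmas describe how $A_m(\lambda)$ depends on $\lambda$ and on $m$.

\begin{lemma}[Derivatives in the snr]\label{lem:der}
The function $A_m$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, where
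\[
A_m'=-\frac\theta2\,A_m\,\EE_{m,\lambda}[V],\qquad
A_m''=\frac{\theta^2}4\,A_m\,\EE_{m,\lambda}[V^2+W].
\]
In particular $0\le J_m'\le\rho/2$.
\end{lemma}

\begin{lemma}[One more measurement]\label{lem:one}
For $m<M$ we have $A_{m+1}(\lambda)=A_m(\lambda)\,\EE_{m,\lambda}[\Gamma]$, where $\Gamma$ is a function of the data such that
\[
0\le\Gamma\le1\qquad\text{and}\qquad\Gamma\le(1+V)^{-\theta/2}+16\,W^{\theta/n}.
\]
\end{lemma}

\subsection{Integration over the snr}

\begin{proposition}[Removing the measurements]\label{prop:main}
Let $k_0\defeq\lceil8/\theta\rceil$. As $M\to\infty$,
\[
J_{M-k_0}(0)\ge\min_{\lambda>0}\big\{J_0(\lambda)+\chi_M(\lambda)\big\}-o(M),
\]
where the error term depends only on $M$, $\theta$ and $\rho$.
\end{proposition}

\begin{IEEEproof}
For $k_0\le k\le M$ define
\[
f_k(\lambda)\defeq A_{M-k}(\lambda)\,e^{-\theta\chi_k(\lambda)},\qquad
\Xi_k\defeq\int_0^\infty f_k\,d\lambda,\qquad
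\EE^*_k[F]\defeq\frac1{\Xi_k}\int_0^\infty f_k\,\EE_{M-k,\lambda}[F]\,d\lambda .
\]
So $\EE_k^*$ is an expectation under which the snr is random too. Write $T\defeq k/\lambda$.

\emph{Step 1: Fluctuations.} We have $\chi_k'=(1-T)/2$ and $\chi_k''=T^2/(2k)$. Lemma~\ref{lem:der} and the product rule therefore give
\[
f_k'=\frac\theta2\,f_k\,\EE_{M-k,\lambda}[T-1-V],\qquad
f_k''=\frac{\theta^2}4\,f_k\,\EE_{M-k,\lambda}\Big[(T-1-V)^2+W-\frac{2T^2}{\theta k}\Big].
\]
The function $f_k$ is at most a constant times $\lambda^{\theta k/2}e^{-\theta\lambda/2}$, and $\theta k/2\ge4$. Hence $\EE_k^*[T^2]$ is finite, and $f_k'$ vanishes at $0$ and at $\infty$. It follows that $\int_0^\infty f_k''\,d\lambda=0$, that is,
\begin{equation}\label{eq:key}
\EE_k^*\big[(T-1-V)^2+W\big]=\frac2{\theta k}\,\EE_k^*[T^2].
\end{equation}
Since $1+V\le1+\rho$ and $2/(\theta k)\le1/4$, the triangle inequality and~\eqref{eq:key} yield $\EE_k^*[T^2]^{1/2}\le1+\rho+\frac12\EE_k^*[T^2]^{1/2}$. Thus $\EE_k^*[T^2]\le4(1+\rho)^2$, and
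\begin{equation}\label{eq:eta}
\EE_k^*\big[(T-1-V)^2+W\big]\le\eta_k\defeq\frac{8(1+\rho)^2}{\theta k}.
\end{equation}

\emph{Step 2: One measurement.} Let $k>k_0$. By Lemma~\ref{lem:one} and the second identity in~\eqref{eq:chi}, $\Xi_{k-1}=\Xi_k\,\EE_k^*[T^{\theta/2}\Gamma]$. The concave function $t\mapsto t^{\theta/2}$ has slope in $[0,1]$ at $t=1+V$, so $T^{\theta/2}\le(1+V)^{\theta/2}+|T-1-V|$. The two bounds on $\Gamma$ then show that
\[
T^{\theta/2}\,\Gamma\le1+16(1+\rho)\,W^{\theta/n}+|T-1-V|.
\]
We take expectations and use Jensen's inequality with~\eqref{eq:eta}:
\[
\ln\frac{\Xi_{k-1}}{\Xi_k}\le16(1+\rho)\,\eta_k^{\theta/n}+\eta_k^{1/2}.
\]
The right side does not depend on $M$ and tends to zero as $k\to\infty$. Summing over $k_0<k\le M$, we obtain
\begin{equation}\label{eq:telescope}
\ln\Xi_{k_0}\le\ln\Xi_M+o(M).
\end{equation}

\emph{Step 3: The two ends.} Note that $f_k=\exp(-\theta(J_{M-k}+\chi_k))$. The bound $J_m'\le\rho/2$ gives
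\[
\Xi_{k_0}\ge e^{-\theta J_{M-k_0}(0)}\int_0^\infty e^{-\theta(\rho\lambda/2+\chi_{k_0}(\lambda))}\,d\lambda,
\]
and the integral is a positive number that depends only on $\theta$ and $\rho$. At the other end, $J_0'+\chi_M'\ge1/4$ on $[2M,\infty)$. Splitting the integral at $2M$ therefore gives
\[
\Xi_M\le\Big(2M+\frac4\theta\Big)\exp\Big(-\theta\min_{\lambda>0}\{J_0(\lambda)+\chi_M(\lambda)\}\Big).
\]
Inserting these two estimates in~\eqref{eq:telescope} proves the proposition.
\end{IEEEproof}

\subsection{The limit $\theta\to0$: Proof of Theorem~\ref{th:main}}

We now use the independence of the sections. For $m=0$ the partition function is a product of $L$ i.i.d.\ factors. Hence $J_0(\lambda)=L\,j_\theta(\lambda/(L\Delta))$, where
\[
j_\theta(r)\defeq-\frac1\theta\ln\EE[\zeta_r^\theta]-\frac{B\ln(1+\theta)}{2\theta}
\]
and $\zeta_r\in(0,1]$ is the partition function of the denoising problem for one section at snr $r$. As in~\eqref{eq:free}, $\iden(r)=-\EE[\ln\zeta_r]-B/2$. Since $0\le(1-\zeta_r^\theta)/\theta\le-\ln\zeta_r$, dominated convergence shows that $j_\theta(r)\to\iden(r)$ as $\theta\to0$. By Lemma~\ref{lem:der} all the functions $j_\theta$ are $(\rho\Delta/2)$-Lipschitz, so
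\[
\delta(\theta)\defeq\sup_{0\le r\le\alpha B/\Delta}|j_\theta(r)-\iden(r)|\longrightarrow0\qquad\text{as }\theta\to0 .
\]
This quantity does not depend on $L$.

Both $J_0$ and $\chi_M$ are non-decreasing on $[M,\infty)$. The minimum in Proposition~\ref{prop:main} is thus attained at some $\lambda\le M$, that is, with $\lambda/(L\Delta)\le\alpha B/\Delta$. By~\eqref{eq:end} it is at least $L\,i^*(\Delta)-L\,\delta(\theta)$. Discarding $k_0$ measurements cannot increase the MI, so~\eqref{eq:jensen} and Proposition~\ref{prop:main} give
\[
L\,\ics\ \ge\ I_{M-k_0}(0)\ \ge\ L\,i^*(\Delta)-L\,\delta(\theta)-\frac{\theta(M+N)}4-o(M).
\]
Divide by $L$, let $L\to\infty$, and then let $\theta\to0$. This gives $\liminf_{L\to\infty}\ics\ge i^*(\Delta)$. Together with Theorem~\ref{th:upper}, it proves Theorem~\ref{th:main}.\hfill\IEEEQED

\section{Maximal entropy of a measurement: Proof of Theorem~\ref{th:upper}}\label{sec:upper}

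We use only the notation of Section~\ref{sec:trade}. For $0\le k\le M$ let
\[
a_k\defeq\inf_{\lambda>0}\big\{I_{M-k}(\lambda)+\chi_k(\lambda)\big\}.
\]
Then $a_0\ge I_M(0)=L\,\ics$, while $a_M=L\,i^*(\Delta)+\kappa_M$ by~\eqref{eq:end}. It suffices to prove that $a_{k-1}\le a_k$ for $1\le k\le M$.

Put $m=M-k$. Since $\chi_k$ tends to $+\infty$ at $0$ and at $\infty$, the infimum $a_k$ is attained at some $\lambda>0$. Let $\cD$ be the data for this pair $(m,\lambda)$, and let $\widehat\bX\defeq\EE[\bX|\cD]$. By~\eqref{eq:immse} and~\eqref{eq:chi}, stationarity at $\lambda$ means that
\[
1+\EE\|\bX-\widehat\bX\|^2=k/\lambda .
\]
The left side is the variance of $Y_{m+1}-\bG_{m+1}\cdot\widehat\bX=\bG_{m+1}\cdot(\bX-\widehat\bX)+Z_{m+1}$. Conditioning reduces the differential entropy $h$, and the Gaussian law maximizes it at given variance. So the chain rule gives
\begin{align*}
I_{m+1}(\lambda)-I_m(\lambda)&=h(Y_{m+1}\,|\,\cD,\bG_{m+1})-h(Z_{m+1})\\
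&\le h(Y_{m+1}-\bG_{m+1}\cdot\widehat\bX)-h(Z_{m+1})
\le\frac12\ln\frac k\lambda=\chi_k(\lambda)-\chi_{k-1}(\lambda).
\end{align*}
Hence $a_{k-1}\le I_{m+1}(\lambda)+\chi_{k-1}(\lambda)\le I_m(\lambda)+\chi_k(\lambda)=a_k$.\hfill\IEEEQED

\section{Differentiating the fractional moment: Proof of Lemma~\ref{lem:der}}\label{sec:der}

Fix the rows and $\by$. Then $\cZ=\int\nu(d\bx)\,e^{-\cH}$, where $\cH\defeq\frac12\|\widetilde\by-\sqrt\lambda\,\bx\|^2$ and $\nu$ is a measure on the ball $\{\|\bx\|^2\le\rho\}$. Its total mass satisfies $|\nu|\le1$ and $\int|\nu|\,d\by=(2\pi)^{m/2}$. In this section gradients and unmarked integrals refer to $\widetilde\by\in\RR^N$. Locally uniformly in $\lambda>0$, every integrand below is at most $|\nu|$ times a fixed function of $\widetilde\by$ with Gaussian decay. This justifies the integrations by parts and the differentiations under the integral in~\eqref{eq:A}. For $\cZ^n$ itself the bound holds down to $\lambda=0$, which gives the continuity there.

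For a function $F$ of $\bx$ alone we have $\nabla\langle F\rangle=\sqrt\lambda\,\langle F\bu\rangle$. In particular $\partial u_j/\partial\widetilde y_i=-\sqrt\lambda\,\langle u_iu_j\rangle$. Since $R=\sum_{i,j}\langle u_iu_j\rangle^2$, we get
\begin{equation}\label{eq:div}
\Div\langle\bx\rangle=\sqrt\lambda\,V,\qquad
\Div\langle\|\bu\|^2\bu\rangle=\sqrt\lambda\,\big(\langle\|\bu\|^4\rangle-2R-V^2\big)=\sqrt\lambda\,(Q-2R).
\end{equation}

The computation is shortest in terms of the operator
\[
D\defeq\frac{\partial}{\partial\lambda}+\frac{\langle\bx\rangle\cdot\nabla}{2\sqrt\lambda}.
\]
Using $\nabla\ln\cZ=\sqrt\lambda\,\langle\bx\rangle-\widetilde\by$, we find
\[
D\cH=-\frac{\bu\cdot(\widetilde\by-\sqrt\lambda\,\bx)}{2\sqrt\lambda}
=\frac{\|\bu\|^2}2+\frac{\bu\cdot\nabla\ln\cZ}{2\sqrt\lambda}.
\]
Now $D\ln\cZ=-\langle D\cH\rangle$ and $DV=-\langle(\|\bu\|^2-V)\,D\cH\rangle$. In the second formula, the variation of the center $\langle\bx\rangle$ does not contribute because $\langle\bu\rangle=0$. Therefore
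\begin{equation}\label{eq:DV}
D\ln\cZ=-\frac V2,\qquad
DV=-\frac Q2-\frac{\langle\|\bu\|^2\bu\rangle\cdot\nabla\ln\cZ}{2\sqrt\lambda}.
\end{equation}
Let $F$ be $1$ or $V$. An integration by parts, with the first identities in~\eqref{eq:div} and~\eqref{eq:DV}, gives
\begin{equation}\label{eq:transport}
\frac d{d\lambda}\int\cZ^nF=\int\Big(D(\cZ^nF)+\frac V2\,\cZ^nF\Big)=\int\cZ^n\Big(DF-\frac\theta2\,VF\Big).
\end{equation}
Since $\cZ^n\nabla\ln\cZ=\nabla(\cZ^n)/n$, another integration by parts, with the second identities, gives
\[
\int\cZ^n\,DV=\int\cZ^n\Big(-\frac Q2+\frac{Q-2R}{2n}\Big)=-\frac\theta2\int\cZ^n\,W .
\]
So the two cases of~\eqref{eq:transport} read
\[
\frac d{d\lambda}\int\cZ^n=-\frac\theta2\int\cZ^n\,V,\qquad
\frac d{d\lambda}\int\cZ^n\,V=-\frac\theta2\int\cZ^n\,(V^2+W).
\]
Integrating over $\by$ and averaging over the rows proves the lemma.\hfill\IEEEQED

\section{A new measurement is almost Gaussian: Proof of Lemma~\ref{lem:one}}\label{sec:one}

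Let $\varphi$ be the standard Gaussian density on $\RR$. Adding measurement $m+1$ multiplies $\cZ$ by $\sqrt{2\pi}\,q(y_{m+1}-\bG_{m+1}\cdot\langle\bx\rangle)$, where
\[
q(y)\defeq\big\langle\varphi(y-\bG_{m+1}\cdot\bu)\big\rangle
\]
and the brackets refer to the model with $m$ measurements. Keep the data of that model fixed. Write $\EE'$ for the expectation over $\bG_{m+1}$, and $\|f\|_p\defeq(\EE'\int|f(y)|^p\,dy)^{1/p}$. Since $\|\varphi\|_n^n=(2\pi)^{-\theta/2}n^{-1/2}$, definition~\eqref{eq:A} gives
\[
A_{m+1}(\lambda)=A_m(\lambda)\,\EE_{m,\lambda}[\Gamma],\qquad\Gamma\defeq\|q\|_n^n/\|\varphi\|_n^n .
\]
As $q$ is an average of translates of $\varphi$, convexity shows that $\Gamma\le1$.

We compare $q$ with the density $\gamma$ of $\mathcal N(0,1+V)$, for which $\|\gamma\|_n^n/\|\varphi\|_n^n=(1+V)^{-\theta/2}$. The variable
\[
K\defeq\tfrac12\|\bu-\bu'\|^2=\tfrac12\|\bu\|^2+\tfrac12\|\bu'\|^2-\bu\cdot\bu'
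\]
is a sum of three terms that are uncorrelated under $\langle-\rangle$. Its mean is $V$ and its variance is $Q/2+R$, which is at most $W$ because $\theta\le1$. For real $t$,
\begin{align*}
\EE'\big|\langle e^{\mathrm it\,\bG_{m+1}\cdot\bu}\rangle-e^{-t^2V/2}\big|^2
&=\langle e^{-t^2K}\rangle-2e^{-t^2V/2}\langle e^{-t^2\|\bu\|^2/2}\rangle+e^{-t^2V}\\
&\le\langle e^{-t^2K}\rangle-e^{-t^2V}\le\frac{t^4}2\,W .
\end{align*}
The first inequality is Jensen's, and the second is Taylor's formula at $K=V$. By Plancherel's theorem,
\[
\|q-\gamma\|_2^2\le\frac W{4\pi}\int t^4e^{-t^2}\,dt\le W .
\]
We also have $\|q-\gamma\|_1\le2$. H\"older's inequality $\|f\|_n^n\le\|f\|_1^{1-\theta}\|f\|_2^{2\theta}$ then gives $\|q-\gamma\|_n\le2W^{\theta/n}$. Finally, $t\mapsto t^n$ is $2$-Lipschitz on $[0,1]$ and $\|\varphi\|_n\ge1/4$, so
\[
\Gamma-(1+V)^{-\theta/2}\le\frac{2\,\|q-\gamma\|_n}{\|\varphi\|_n}\le16\,W^{\theta/n}.
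\]
This proves the lemma.\hfill\IEEEQED

\appendices
\section{Priors with unbounded support}

We extend Theorem~\ref{th:main} to any prior with $v<\infty$. By Theorem~\ref{th:upper}, only the lower bound is needed. Let $\mathbf F$ and $\mathbf F'$ be square integrable vector functions of $(\bS,\bPhi)$, let $\bZ$ be an independent standard Gaussian vector of the same dimension, and let $a,\epsilon>0$. Then
\begin{equation}\label{eq:split}
I(\bS;\mathbf F+\sqrt{a+\epsilon}\,\bZ\,|\,\bPhi)\le I(\bS;\mathbf F'+\sqrt a\,\bZ\,|\,\bPhi)+\frac{\EE\|\mathbf F-\mathbf F'\|^2}{2\epsilon}.
\end{equation}
Indeed, the observation on the left can be realized as the sum of $\mathbf F'+\sqrt a\,\bZ'$ and $\mathbf F-\mathbf F'+\sqrt\epsilon\,\bZ''$, with independent standard noises $\bZ'$ and $\bZ''$. These two observations are independent given $(\bS,\bPhi)$, so together they carry at most the sum of their mutual informations. By~\eqref{eq:immse}, that of the second is at most the last term of~\eqref{eq:split}.

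Let $\bar\bS_l\defeq\bS_l\mathbf 1\{\|\bS_l\|\le c\}$, with $c$ so large that $\EE\|\bS_1-\bar\bS_1\|^2\le\epsilon^2$. Let $\bar\imath^{\,*}$ be the function~\eqref{eq:range} for this bounded prior. Apply~\eqref{eq:split} with $\mathbf F=\bPhi\bar\bS$, $\mathbf F'=\bPhi\bS$ and $a=\Delta$. Theorem~\ref{th:main} then gives
\[
\liminf_{L\to\infty}\ics\ge\bar\imath^{\,*}(\Delta+\epsilon)-\alpha B\epsilon/2 .
\]
In the variable $t=\Delta/(\Delta+E)$, equations~\eqref{eq:potential} and~\eqref{eq:range} become
\[
i^*(\Delta)=\min_{0<t\le1}\Big\{\iden\Big(\frac{\alpha Bt}\Delta\Big)+\frac{\alpha B}2\,(t-1-\ln t)\Big\}.
\]
Apply~\eqref{eq:split} again, with $\mathbf F=\sqrt{\alpha Bt}\,\bS_1$, $\mathbf F'=\sqrt{\alpha Bt}\,\bar\bS_1$ and $a=\Delta+\epsilon$. This gives $i^*(\Delta+2\epsilon)\le\bar\imath^{\,*}(\Delta+\epsilon)+\alpha B\epsilon/2$, and hence
\[
\liminf_{L\to\infty}\ics\ge i^*(\Delta+2\epsilon)-\alpha B\epsilon .
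\]
Since $\iden$ is Lipschitz, $i^*$ is continuous on $(0,\infty)$. Letting $\epsilon\to0$ completes the argument.

\end{document}
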